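# Exact subdiffusion exponents for general subsystem symmetries and multipole conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the power laws predicted by fracton hydrodynamics for random circuits with finite spins and sufficiently large gates of fixed size. One theorem covers charge conserved along any finite family of lattice directions, planar symmetries, and multipole moments. It gives matching upper and lower bounds on the exponent of the charge autocorrelation function, whenever that exponent is below one. On the triangular lattice the autocorrelation is of order $t^{-1/3}$. For general line symmetries we also determine the logarithmic correction.

## I. Introduction

Unconventional conservation laws can slow the relaxation of charge from diffusion to subdiffusion. Hydrodynamic theories for subsystem symmetries and multipole moments were developed in [1,2], and extended to modulated symmetries and nonlinear transport in [3,4]. Iaconis, Lucas and Nandkishore [5] tested them with automaton circuits, following the one-dimensional simulations of [6,7]. For a triangular lattice with charge conserved on every line, they predicted an autocorrelation exponent $1/3$ and measured $0.350(2)$.

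Variational arguments show that slow modes exist [8,9], and so bound correlations from below. The opposite bound is harder, because these circuits have fragmented Hilbert spaces [10,11] and a typical infinite configuration contains arbitrarily large jammed regions. One must show that such regions neither trap charge nor change the exponent. Analogous bounds are known for diffusive kinetically constrained gases [12,13], and the freezing of dipole-conserving chains is analyzed in [14]. We know of no published upper bound on the autocorrelation that matches the subdiffusive predictions for finite spins.

In this paper we prove such a bound for a general class of conservation laws. The class includes the four types of symmetry simulated in [5], and the theorem gives exponents for other lattices by a finite calculation. We use the canonical path method [12,15] and a hierarchy of clusters in the style of [16–18]. The new steps are a way to move charge through jammed regions at bounded average cost, and a recursion over sublattices that removes the nonlinear terms.

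## II. Automaton dynamics

Each site of $\mathbb Z^d$ carries a spin $\eta_x\in\{0,\dots,q-1\}$, with $q\ge2$ and $S^z_x=\eta_x-(q-1)/2$. Expectations, inner products and norms of functions of $\eta$ refer to the uniform product measure.

We write a finite charge pattern as a Laurent polynomial, with $X^x$ a unit charge at $x$. Fix nonzero vectors $e_1,\dots,e_n\in\mathbb Z^d$, with repetitions allowed, and a nonempty family $\mathcal F$ of nonempty subsets of $\{1,\dots,n\}$. The elementary moves are

$$p_F=\prod_{i\in F}(1-X^{e_i}),\qquad F\in\mathcal F .$$

Let $\mathcal I$ be the real ideal they generate. A pattern lies in $\mathcal I$ exactly when it preserves every linear charge that these moves preserve. Reversing an $e_i$ does not change $\mathcal I$, so we may assume $\nu\cdot e_i>0$ for some fixed vector $\nu$. We say that $x'$ is *above* $x$ if $\nu\cdot x'>\nu\cdot x$.

Two configurations of a box are in the same sector if their difference lies in $\mathcal I$. Each box $y+[0,\ell)^d$ has a Poisson clock of rate one. When it rings, we apply an independent uniformly random permutation, or Haar unitary, within each sector. In either case the circuit-averaged evolution of diagonal observables is $e^{-tH}$, where

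$$H=\sum_y(1-E_y)$$

and $E_y$ averages over the sector in box $y$. We write $D_y(f)=\langle f,(1-E_y)f\rangle$ and $D=\sum_yD_y$. The autocorrelation is

$$G(t)=\langle S^z_0,e^{-tH}S^z_0\rangle .$$

For $j\in[0,\infty)^n$ define

$$w(j)=\min_{F\in\mathcal F}\sum_{i\in F}j_i,\qquad v(j)=\max_{I}\sum_{i\in I}j_i ,$$

where $I$ runs over the sets for which $(e_i)_{i\in I}$ is linearly independent. Set

$$\alpha=\tfrac12\min\{v(j):w(j)=1\}. \tag{1}$$

The minimizers form a finite union $\mathcal M$ of bounded polytopes. Let $\delta$ be its dimension.

**Theorem.** *Suppose $\alpha<1$. There is an $\ell_0$, depending only on $q$ and the conservation laws, such that for every $\ell\ge\ell_0$ and all $t\ge2$,*

$$t^{-\alpha}\lesssim G(t)\lesssim t^{-\alpha}(\log t)^{2\delta}. \tag{2}$$

*If there is a single move, $\mathcal F=\{\{1,\dots,n\}\}$, then*

$$G(t)\asymp t^{-\alpha}(\log t)^{\delta},\qquad \alpha=\min_{I\ne\emptyset}\frac{\operatorname{rank}(e_i)_{i\in I}}{2|I|}, \tag{3}$$

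*and $\delta+1$ is the largest number of sets in a strictly increasing chain of minimizers $I$.*

The symbols $\lesssim$ and $\asymp$ hide constants independent of $t$, and $C$ denotes a constant that may change between lines. Distances are in the sup norm.

The description of $\alpha$ and $\delta$ in (3) follows from (1). The greedy algorithm gives $v(j)=\int_0^\infty\operatorname{rank}\{e_i:j_i>s\}\,ds$, and for a single move $w(j)=\int_0^\infty|\{i:j_i>s\}|\,ds$. Hence $j$ is optimal exactly when all its nonempty level sets are minimizers.

Throughout, $J$ is the integer with $4^J\le t<4^{J+1}$. Since $G$ is positive and continuous, we may assume that $J$ is large. We put $\Delta(j)=v(j)-2\alpha w(j)\ge0$. For a single move, the componentwise maximum $j\vee j'$ satisfies

$$v(j\vee j')=\Delta(j\vee j')+\alpha\big(w(j)+w(j')\big)+\alpha|j-j'|_1 . \tag{4}$$

## III. Slow modes and the lower bound

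This direction uses the variational idea of [8,9]. A gate can add only finitely many patterns, all in $\mathcal I$. The Dirichlet form per site of $\sum_xe^{ik\cdot x}S^z_x$ is therefore at most $C\omega(k)$, where

$$\omega(k)=\sum_{F\in\mathcal F}\prod_{i\in F}|1-e^{ik\cdot e_i}|^2 .$$

Applying Jensen's inequality to the spectral measure of each mode and integrating over $k$ gives

$$G(t)\gtrsim\int_{[-\pi,\pi]^d}e^{-Ct\omega(k)}\,dk .$$

Let $P_j=\{k:|1-e^{ik\cdot e_i}|\le2^{-j_i}\text{ for all }i\}$. Its volume is $\asymp2^{-v(j)}$. For the upper estimate, keep only the conditions in an optimal independent set. For the lower estimate, choose that set greedily. Every other $e_l$ is then a combination of chosen vectors with $j_i\ge j_l$, so near $k=0$ its condition follows from theirs up to a constant.

If $j\in J\mathcal M$, then $\omega\lesssim1/t$ on $P_j$ and $|P_j|\asymp t^{-\alpha}$. This proves the lower bound in (2).

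For a single move, choose a 1-separated set of $\asymp J^\delta$ points in $J\mathcal M$. By (4),

$$|P_j\cap P_{j'}|=|P_{j\vee j'}|\lesssim t^{-\alpha}2^{-\alpha|j-j'|_1}.$$

Cauchy–Schwarz then gives $|\bigcup_j P_j|\gtrsim t^{-\alpha}J^\delta$, which is the lower bound in (3).

## IV. Transport through jammed regions

Fix one move $p=p_F$ and label its directions $e_1,\dots,e_r$. A *cloud* with apex $x$ and shape $a\in\{1,2,\dots\}^r$ is the pattern

$$X^x\prod_{i=1}^r(1-X^{a_ie_i}).$$

Its *corners* are the points $x+\sum_{i\in I}a_ie_i$ for $I\subseteq\{1,\dots,r\}$. We show that adding a large cloud costs no more, up to a constant, than it would if no move were ever blocked.

**Lemma 1.** *For every sufficiently large integer $b$ there is an $\ell_1$ such that, for each $\ell\ge\ell_1$, the following holds with a summable kernel $\kappa\ge0$. Let $c=\pm X^x\prod_i(1-X^{ba_ie_i})$ have distinct corners in $b\mathbb Z^d$, and let $\psi_c=X^x\prod_i\sum_{s=0}^{a_i-1}X^{bse_i}$. Then every local function $f$ satisfies*

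$$\mathbb E\big[\mathbf 1\{\eta+c\text{ is a configuration}\}\,|f(\eta+c)-f(\eta)|\big]\le\sum_y(\psi_c*\kappa)(y)\,D_y(f)^{1/2}.$$

The proof uses constants $Q,K,A,h_0,b$, chosen large in that order. In this section $C$ and the word "bounded" are independent of $b$ and $\ell$. We use two elementary facts.

*Sweeps.* A cloud is the sum of the translates $X^yp$ with $y=x+\sum_is_ie_i$ and $0\le s_i<a_i$. Adding these in lexicographic order is a *sweep*. Each partial sum is a sum of at most $r$ clouds, so it contains at most $r2^r$ unit charges. The first step creates the apex, and every other charge lies above it.

*Choosing shapes.* Let $R\ge4^{r+1}$. Suppose a forbidden set occupies at most a fraction $2^{-r-2}$ of each run of $R$ consecutive points in each direction $e_i$, in the region concerned. Then at least half of the shapes in $[1,R]^r$ have distinct corners, with no corner other than the apex forbidden. This is a union bound: once all but one suitable $a_i$ are fixed, a non-apex corner, or a difference of two corners, is uniform on such a run.

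### A. Reservoirs

A cloud with distinct corners shows that a unit charge at its apex $x$ is equivalent, modulo $p$, to a pattern of $\pm1$ on the other corners. We call those corners a *register* of $x$. The register is *ready* for $+1$ if the spins to be raised equal $0$ and those to be lowered equal $1$. It is ready for $-1$ in the reverse case. Each event has probability $q^{1-2^r}$.

Choosing shapes greedily, we give each $x\in b\mathbb Z^d$ between $b/C$ and $b$ disjoint registers at distance less than $b/2$. Call $x$ *good* if at least $Q$ of them are ready for each sign in $\eta$, and *bad* otherwise. Sites are bad independently, with probability

$$\varepsilon\le e^{-b/C}.$$

For the rest of this section we rescale $b\mathbb Z^d$ to $\mathbb Z^d$. Good and bad always refer to the initial configuration $\eta$.

A *state* is a finitely supported integer function $\zeta$ with $|\zeta|\le Q$ at good sites and $0\le\eta_x+\zeta(x)<q$ at bad sites. We realize it as a configuration as follows. At each $x$, add $\zeta(x)$ to the spin if that is possible, and otherwise switch the first $|\zeta(x)|$ ready registers of the appropriate sign. If two states differ by a multiple of $p$ supported in a box of bounded size, their realizations are joined by a single gate, provided $\ell\ge\ell_1=Cb$.

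We also need a reference pattern $\theta:\mathbb Z^d\to\{0,1\}$ on the rescaled lattice. We require that every site have, within distance $K$ and for each sign, $Q$ disjoint registers that are ready in $\theta$. A random pattern of period $2K+1$ fails with probability at most $(2K+1)^de^{-K/C}$, so $\theta$ exists.

### B. Clusters of bad sites

Let $\rho_i=A4^i$ and let $B_0$ be the set of bad sites. Split $B_i$ into components by joining sites at distance at most $\rho_i$.

- Components with at most $2^{i+1}$ sites are the *clusters of level $i$*.
- The other components are the *blobs of order $i+1$*, and their union is $B_{i+1}$.

A single bad site is a blob of order zero. Any cluster within distance $\rho_i$ of a different cluster of level $i$ has level less than $i$.

Consider a finite $\rho_i$-connected union of blobs of order $i$, with $s$ sites. For each $l\le i$ it is a union of at most $s/2^l$ blobs of order $l$. It therefore has a spanning tree with at most $s/2^l$ edges of class $l$, where an edge of class $l$ has length at most $\rho_l$.

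At most $C^s$ sets with such a tree contain a given site. Indeed, there are at most $4^s$ plane trees. Give each displacement of class $l$ the weight $2^{-l-1}(2\rho_l+1)^{-d}$. The total weight available to an edge is at most one, whereas each allowed tree has weight at least $C^{-s}$, because $\sum_l2^{-l}\log\rho_l<\infty$.

Such a union of size $s$ thus contains a given site with probability at most $(C\varepsilon)^s$. By induction on $i$, all blobs are almost surely finite, and every bad site belongs to a cluster.

For $h\ge h_0$ put $N=N_h=2^{(3d+1)h}$. Let $\mathcal G_h(z)$ be the event that

1. at most $N$ sites of $B_h$ lie within distance $N^5$ of $z$, and
2. every cluster within distance $\rho_0$ of $z$ has at most $N$ sites.

A blob of order $h$ has more than $2^h$ sites, and the ball in condition 1 has at most $C^{2^h}$ sites. So there are at most $C^s$ possible unions, of total size $s$, of such blobs meeting the ball. Consequently

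$$\mathbb P\big(\mathcal G_h(z)^c\big)\le(C\varepsilon)^{N_h}. \tag{5}$$

Next we assign to each bad site $x$ a cloud $Z_x$ with apex $x$. Its other corners are to be good and distinct from one another and from those of all other $Z_{x'}$. We proceed by increasing level. At level $i$ we use shapes in $[1,R_i]^r$, where $R_i=\lfloor\rho_i/(3\sum_l|e_l|)\rfloor$, so that $Z_x$ lies within $\rho_i/3$ of $x$.

A cluster of level $l$, together with its corners, has at most $2^{r+l+1}$ sites. Different such sets of level $l$ are more than $\rho_l/3$ apart. Levels up to $i$ therefore occupy at most

$$C_*\,(2^i+R/A) \tag{6}$$

points of any run of length $R$, with $C_*$ independent of $A$. Higher levels are out of reach. For large $A$ the rule for choosing shapes applies with $R=R_i$, and the construction succeeds.

Define a linear map $\Pi$ by $\Pi X^x=X^x$ for good $x$ and $\Pi X^x=X^x-Z_x$ for bad $x$. It moves any pattern onto good sites and changes it by a multiple of $p$.

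### C. Paths

A *transition at $z$* is a change $\zeta\to\zeta'$ between states that equals $\pm\Pi(X^zp)$, or equals $\pm Z_z$ for a bad site $z$. The bad corners of $X^zp$ lie in a single cluster, which we call the *base*. If there are no bad corners, the transition is one gate.

Otherwise we use a finite set $U$ of bad sites that contains these corners and every bad site within $\rho_0$ of $U$. We also use clouds $Y_x$, for $x\in U$, with apex $x$ and with all other corners good and distinct. The path has three stages.

1. Visit the sites of $U$ from the top down. At $x$, sweep $\pm Y_x$ repeatedly until its spin equals $\theta(x)$.
2. Sweep, one after another, the boundedly many clouds that make up
$$\zeta'-\zeta-\sum_{x\in U}(\zeta'-\zeta)(x)\,Y_x .$$
This pattern vanishes on all bad sites. It is the difference between the outcomes of stage 1 for $\zeta'$ and for $\zeta$.
3. Run stage 1 for $\zeta'$ backwards.

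In stage 1 the apex charge is placed on the spin at $x$. Every other unit charge in a partial sum is stored according to its position:

- At a good site, it is added to the state.
- At a site of $U$, it is placed in a register that is ready in $\theta$ and disjoint from those in use.
- At any other bad site, it is replaced by its image under $\Pi$.

The number of stored charges is bounded in terms of $r$, so a free register exists when $Q$ is large. The bad sites of this register lie in $U$. They already have the values $\theta$, since in stage 1 they lie above $x$ and in stage 2 all of $U$ has been visited. The register can therefore be switched.

A step $\pm X^yp$ of a sweep changes the storage only of the charges at its corners. If it has no bad corner outside $U$, it is a single gate. Otherwise it has no corner in $U$, and it is itself a transition at $y$.

Now fix $h$ such that $\mathcal G_h(z)$ holds. There are two cases.

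*The base has level less than $h$.* Let $U$ be the smallest union of clusters that contains the base and that contains, along with each cluster of level $i$, every cluster within $\rho_i$ of it. Take $Y_x=Z_x$. The sweeps meet no bad site outside $U$, so every step is a gate. Levels decrease along the construction of $U$, so all changes occur within distance $C8^h$ of $z$. They thus lie in a box of at most $N$ sites. This case does not use $\mathcal G_h(z)$.

*The base has level at least $h$.* Consider $N+1$ consecutive shells of width $N^3$ around $z$, starting at radius $N^3$. One of them contains no site of $B_h$. Let $U$ consist of the sites of $B_h$ enclosed by that shell. It is a union of blobs with $|U|\le N$, so there are at most $C^N$ possibilities for $U$.

Choose the shapes of the $Y_x$ successively in $[1,N^2]^r$. The forbidden sites are those of $U$, the corners already chosen, and the clusters of level less than $h$. By (6), at least half of the shapes are suitable at each choice. Hence at least a fraction $2^{-N}$ of all lists of $N$ shapes is suitable, if unused entries are ignored.

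The clouds $Y_x$ have size at most $CN^2$. So do the clouds $Z_x$ of the base, by condition 2. No sweep crosses the shell, so each bad site met outside $U$ has level less than $h$. The resulting transitions are performed, one at a time, by the first case.

The recursion has depth two. Each depth adds to any good site a load bounded in terms of $r$ and $q$. This determines $Q$.

### D. Proof of Lemma 1

Let $c^{(0)}=0,c^{(1)},\dots,c$ be the partial sums of the sweep of $c$. We pass through the states $\Pi c^{(s)}$ by transitions. We then add $\pm Z_x$ at each bad corner of $c$, reaching the state $c$, whose realization is $\eta+c$.

Consider one of these transitions, at $z$. Mark $z$ and the boundedly many sites that support the relevant partial sums. The marked sites do not depend on $\eta$. Let $h_*$ be the least $h\ge h_0$ for which $\mathcal G_h$ holds at all of them.

Work on the event $h_*=h$, and fix a list of shapes. Every state on the path is a sum of three parts:

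- bounded multiples of the $Y_x$, in the second case above;
- boundedly many bounded entries within distance $N^5$ of the marked sites;
- bounded entries in one box of at most $N$ sites, within distance $N^5$ of $z$.

There are at most $C^N$ such states, each supported on at most $CN$ sites. At each site there are at most $(2b)^Q$ ways to realize the entry. Every configuration on the path is therefore $\eta+\gamma$, with $\gamma$ in a set of at most $b^{CN}$ patterns that depends on the list but not on $\eta$.

Let $\nabla_yf$ be the largest change of $f$ under a gate in box $y$, so that $\|\nabla_yf\|\le C_\ell D_y(f)^{1/2}$. After erasing loops, the change of $f$ along the path is at most $\sum_\gamma\sum_y\nabla_yf(\eta+\gamma)$. Each map $\eta\mapsto\eta+\gamma$ preserves the measure where it is defined. Averaging over the suitable lists and applying Cauchy–Schwarz bounds the contribution of the event $h_*=h$ by

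$$C_\ell\,2^N\,b^{CN}\,\mathbb P(h_*=h)^{1/2}\sum_{|y-bz|\le C_\ell N^5}D_y(f)^{1/2}.$$

For $h>h_0$, Eq. (5) gives $\mathbb P(h_*=h)\le C(C\varepsilon)^{N_{h-1}}$. The ratio $N_h/N_{h-1}$ is constant and $\varepsilon\le e^{-b/C}$. For large $b$ the prefactor is therefore at most $C_\ell e^{-N}$.

Summing over $h$ produces a kernel $\kappa(y)=C_\ell\exp(-|y|^{1/5}/C_\ell)$. The sweep visits each point with multiplicity $\psi_c$, and each corner of $c$ lies within distance $Cb$ of the support of $\psi_c$. Summing over the transitions proves the lemma. ∎

## V. The upper bound

Fix $b$ and $\ell_1$ so that Lemma 1 holds for all $F\in\mathcal F$. Put $\mathcal E(f)=\|f\|^2+tD(f)$ and

$$M_\ell(t)=\sup_{u,f}\frac{|\langle u,f\rangle|^2}{\mathcal E(f)}\le1 .$$

Here $f$ is local and $u$ is a mean-zero function of one spin with $|u|\le1$. Since $e^{-tH}\le(1+tH)^{-1}$, we have $G\lesssim M_\ell$.

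It suffices to treat the basis functions $u_x=\mathbf 1\{\eta_x=\sigma+1\}-\mathbf 1\{\eta_x=\sigma\}$. Let $g(x)=\langle u_x,f\rangle$. We must bound $g(0)$.

### A. Decomposition into scales

Choose positive multiples $\lambda_1,\dots,\lambda_n,L$ of $b$ such that $\sum_is_i\lambda_ie_i\notin L\mathbb Z^d$ for all nonzero $s\in\{0,\pm1\}^n$. Any sufficiently rapidly increasing sequence works. Define the averages

$$T_{i,l}=2^{-l}\sum_{m=0}^{2^l-1}X^{(\lambda_i\mathbf 1\{l\text{ odd}\}+Lm)e_i},$$

so that $T_{i,0}=1$. Set $\phi_{i,l}=T_{i,l}-T_{i,l+1}$ for $l\le J$ and $\phi_{i,J+1}=T_{i,J+1}$. The patterns $\Phi_j=\prod_i\phi_{i,j_i}$, with $j\in\{0,\dots,J+1\}^n$, sum to the unit charge at the origin.

Choose an odd integer $j_0$ within distance 2 of $(1-\alpha)J/n$. The terms with $\max_ij_i<j_0$ sum to $\Phi_*=\prod_i(1-T_{i,j_0})$. We treat them together.

Let $\beta_j$ be the law of $\sum_im_ie_i$, with the $m_i$ independent and uniform on the integers in $[0,C2^{j_i})$. For a suitable fixed $C$ we have $|\Phi_j|\lesssim\beta_j$. Moreover,

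$$\sum_x\beta_j(x)\beta_{j'}(x)\lesssim2^{-v(j\vee j')}. \tag{7}$$

To see this, take an optimal independent set for $j\vee j'$. For each of its directions leave free the variable with the larger range, and fix all other variables. At most one value of the free variables makes the two sums equal.

We also define

$$\Sigma(t)=\sum_{j,j'\in\mathbb Z_{\ge0}^n}\tau_j\tau_{j'}2^{-v(j\vee j')},\qquad \tau_j=\min(1,2^{w(j)-J}).$$

Bessel's inequality gives $\|g\|_{\ell^2}\le\|f\|$. By (7), the terms with $w(j)>J$ contribute at most $C\,\Sigma^{1/2}\|f\|$ to $g(0)$.

For each remaining $j$, choose $F$ attaining $w(j)\le J$ and expand the differences in the directions outside $F$. This writes $\Phi_j$ as a signed sum of at most $2^n$ averages of random clouds $c$ of the kind in Lemma 1. These clouds have three properties:

- The mean of $\psi_c$ is at most $C2^{w(j)}\beta_j$.
- The corners have nonrandom, pairwise distinct residues modulo $L$.
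- Each corner occupies any given site with probability at most $2^{-j_0}$.

The same expansion applies to $\Phi_*$, with any $F$. There we use the bound $\sum_y\psi_c(y)\lesssim2^{nj_0}$ instead of the first property, and one corner may be fixed at the origin.

### B. Linear and nonlinear terms

Let $\Omega$ be the event that the spins equal $\sigma$ at the positive corners of $c$ and $\sigma+1$ at the negative corners. Write each one-site indicator as $1/q$ plus a mean-zero function. Then

$$\mathbf 1_{\Omega+c}-\mathbf 1_\Omega=q^{1-2^{|F|}}\sum_xc(x)u_x+\mathcal R_c , \tag{8}$$

where $\mathcal R_c$ is a bounded number of products of mean-zero functions at two or more corners.

Lemma 1 bounds the inner product of the left side of (8) with $f$. Average over the clouds, sum over $j$, and use (7) together with $D(f)\le4^{-J}\mathcal E(f)$. The total contribution of the left sides is at most

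$$C\Big(\Big\|\sum_{w(j)\le J}2^{w(j)}\beta_j\Big\|_{\ell^2}+2^{nj_0}\Big)D(f)^{1/2}\lesssim\big(\Sigma^{1/2}+t^{-\alpha/2}\big)\,\mathcal E(f)^{1/2}.$$

It remains to bound $\mathcal R_c$. Write one of its products as $u'W$, where $u'$ is the factor at one corner. If the corner fixed at the origin occurs in the product, we choose that one for $u'$. The corner of $u'$ lies in a nonrandom coset $\Gamma$ of $L\mathbb Z^d$, and $W$ depends only on spins outside $\Gamma$.

The coset carries a copy of our model with gates of side $\ell'=\lfloor\ell/L\rfloor$. Each of its sectors is contained in a sector of an original gate, because $p_F(X^L)\in\mathcal I$. Its form therefore satisfies $\mathcal E^\Gamma(f)\le\mathcal E(f)$.

Let $f_W$ be the average of $Wf$ over the spins outside $\Gamma$. By the definition of $M_{\ell'}$,

$$|\langle u'W,f\rangle|^2\le M_{\ell'}\,\mathcal E^\Gamma(f_W).$$

Different values of $W$ have different supports, so they are orthogonal, and each has norm at most one. The gates of $\Gamma$ do not act on them. Bessel's inequality thus gives $\sum_W\mathcal E^\Gamma(f_W)\le\mathcal E(f)$. Each value of $W$ has probability at most $2^{-j_0}$. By Cauchy–Schwarz, the average of $|\langle u'W,f\rangle|$ over the cloud is at most

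$$\big(2^{-j_0}M_{\ell'}\,\mathcal E(f)\big)^{1/2}.$$

There are $O(J^n)$ such terms, and $2^{-j_0}\asymp t^{-(1-\alpha)/2n}$. For $\ell\ge\max(\ell_1,L)$ we obtain

$$M_\ell(t)\lesssim\Sigma(t)+t^{-\alpha}+t^{-(1-\alpha)/4n}\,M_{\lfloor\ell/L\rfloor}(t). \tag{9}$$

Fix an integer $m\ge4n\alpha/(1-\alpha)$ and set $\ell_0=\ell_1L^m$. Iterating (9) $m$ times and then using $M\le1$ gives

$$G(t)\lesssim\Sigma(t)+t^{-\alpha}\qquad(\ell\ge\ell_0).$$

### C. Summation over scales

Since $0<\alpha<1$,

$$\tau_j2^{-\alpha w(j)}\le2^{-\alpha J-|w(j)-J|/C}.$$

The function $|w(j)-J|+\Delta(j)$ is nonnegative, homogeneous and piecewise linear in $(j,J)$. It vanishes exactly when $j\in J\mathcal M$. On each cone of linearity it dominates the distance to its zero face, so it is at least $\operatorname{dist}(j,J\mathcal M)/C$. Hence, for any fixed $C$,

$$\sum_j2^{-(|w(j)-J|+\Delta(j))/C}\lesssim J^\delta . \tag{10}$$

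In general $v(j\vee j')\ge\frac12\big(v(j)+v(j')\big)$, and (10) gives $\Sigma\lesssim t^{-\alpha}J^{2\delta}$.

For a single move we use (4). As $\Delta$ is nonnegative and Lipschitz,

$$\Delta(j\vee j')+\alpha|j-j'|_1\ge\big(\Delta(j)+|j-j'|_1\big)/C .$$

The sum over $j'$ then costs only a constant, and $\Sigma\lesssim t^{-\alpha}J^\delta$. This completes the proof of the theorem. ∎

## VI. Circuits with multipole conservation

To conserve all moments up to order $m$, repeat each coordinate axis $m+1$ times and let $\mathcal F$ contain all subsets of size $m+1$. Then $v(j)$ is the sum, over the axes, of the largest entry on each axis.

If $w(j)=1$, the entries on each axis sum to at least one. So $v(j)\ge d/(m+1)$, with equality only when every entry is $1/(m+1)$. Thus $\delta=0$, and

$$G(t)\asymp t^{-d/(2m+2)}\qquad(d<2m+2).$$

For the multipole symmetries studied in [5], this gives $t^{-1/4}$ for dipoles in one dimension, $t^{-1/6}$ for quadrupoles in one dimension, and $t^{-1/2}$ for dipoles in two dimensions.

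## VII. Subsystem symmetry on the triangular and other lattices

Let the $e_i$ be primitive and pairwise non-parallel. A pattern has zero charge on every line parallel to $e_i$ exactly when it is divisible by $1-X^{e_i}$. These factors are coprime, so conservation along all the directions corresponds to a single move, and (3) applies.

On the triangular lattice, one or two directions give the ratio $1/2$ in (3), and all three give $1/3$. For every spin, including spin $1/2$, and all sufficiently large gates, we conclude that

$$G(t)\asymp t^{-1/3},$$

with no logarithmic correction. Further cases follow by counting ranks. Conserving moments up to order $m$ on each line amounts to repeating each direction $m+1$ times.

| Conserved quantities | Order of $G(t)$ |
|---|---|
| Line charges in $n\ge3$ non-parallel directions in the plane | $t^{-1/n}$ |
| Moments up to order $m$ on every triangular lattice line | $t^{-1/(3m+3)}$ |
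| Line charges, square lattice | $t^{-1/2}\log t$ |
| Line charges, cubic lattice | $t^{-1/2}\log^2t$ |
| Line charges, four nearest-neighbor bcc directions | $t^{-3/8}$ |
| Line charges, six nearest-neighbor fcc directions | $t^{-1/4}$ |
| Plane charges, cubic lattice | $t^{-3/4}$ |

For the last row, $\mathcal F$ consists of the three pairs of axes, and the unique minimizer in (1) is $(\frac12,\frac12,\frac12)$. The square and cubic entries are the laws predicted in [1].

## VIII. Discussion

For the conservation laws considered here and sufficiently large gates, jammed regions affect only the constants in the decay of the autocorrelation. The exponent is the one given by linear hydrodynamics, and Eq. (1) computes it.

The product form of the moves cannot simply be dropped. In one dimension, take the modulated symmetry [3] generated by

$$p=(1-X)^2(1-3X+X^2).$$

Its dispersion is $\omega\asymp k^4$, which suggests decay as $t^{-1/4}$. However, $\xi(x)=5^{-1/2}\big((3-\sqrt5)/2\big)^{|x|}$ pairs to an integer with every integer multiple of $p$. It is a homoclinic point in the sense of [19]. Every gate therefore conserves $\Psi=\exp(2\pi i\sum_x\xi(x)S^z_x)$.

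Up to a nonzero constant, the overlap of $\Psi$ with $S^z_y$ is

$$\chi'(\xi(y))\prod_{x\ne y}\chi(\xi(x)),\qquad \chi(s)=\frac{\sin\pi qs}{q\sin\pi s}.$$

The $\xi(x)$ are irrational and summable, so this overlap is nonzero for large $y$. Hence $G(t)$ stays bounded away from zero for every $q$ and $\ell$. The dispersion relation alone does not determine the relaxation of integer charges.

The theorem has several limitations. The threshold $\ell_0$ is large, so it does not cover the particular small gates of [5] or explain the slow transient seen there for $3\times3$ gates. We average over circuits and use Poisson clocks rather than a fixed brickwork schedule. We do not obtain the amplitude of the decay, the scaling function of the Fourier modes, or exponents $\alpha\ge1$. Determining the smallest gates for which the theorem holds seems the most useful next step.
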